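\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\Ocal}{{\mathcal O}}
\newcommand{\Kcal}{{\mathcal K}}
\newcommand{\Xcal}{{\mathcal X}}
\newcommand{\af}{{\mathfrak a}}
\newcommand{\bfr}{{\mathfrak b}}
\newcommand{\mf}{{\mathfrak m}}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Spec}{Spec}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[subsection]
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{prob}[prop]{Problem}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}

\title{The isospectral Hilbert scheme of a morphism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f\colon T\to E$ be a morphism from a smooth scheme to a smooth complex surface, constant on no component of $T$. It induces a rational map between Hilbert schemes of $n$ points, where on $T$ we use subschemes of embedding dimension at most two. We prove that the closure $X_n(f)$ of the graph of this map is always Cohen--Macaulay and Gorenstein. When every component of $T$ dominates $E$, we find its canonical sheaf and the functor it represents, and show that for $n\ge2$ it is normal exactly when $df$ vanishes on no divisor. Haiman's theorem on the isospectral Hilbert scheme is a case of the trivial $n$-sheeted cover. There are two consequences.

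(1) Haiman's description of the powers of the diagonal ideal extends to products of the diagonal ideals of a set and of the blocks of any partition of it.

(2) The structure sheaf of $X_n(f)$ is the kernel of pullback under the derived McKay correspondence.

The main theorem fails for a tower of two morphisms, and (1) fails for three nested sets, which disproves Turner's product conjecture.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Ordering the points in the cycle of a finite subscheme of $\CC^2$ gives a finite cover $X_n$ of the Hilbert scheme $H_n=\Hilb^n(\CC^2)$, the {\it isospectral Hilbert scheme}. Haiman \cite{Hai01} proved that $X_n$ is normal, Cohen--Macaulay and Gorenstein, with canonical sheaf $\Ocal(-1)$, and deduced the $n!$ and Macdonald positivity conjectures. We show that this is one case of a theorem about arbitrary morphisms to a surface.

Let $E$ be a smooth surface, $T$ a smooth and possibly disconnected scheme, and $f\colon T\to E$ a morphism which is constant on no component. Write $H_n(T)$ for the scheme of length $n$ subschemes of $T$ of embedding dimension at most two. It is the whole Hilbert scheme if $\dim T\le2$. Taking images of finite sets defines a rational map $H_n(T)\dashrightarrow H_n(E)$, and we let $X_n(f)$ be the closure of its graph. If $T$ consists of $n$ copies of $E=\CC^2$, the part of $X_n(f)$ with one point on each copy is $X_n$.

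Our main result, Theorem~\ref{t:main} in \S\ref{ss:main}, is that {\it $X_n(f)$ is Cohen--Macaulay and Gorenstein for every $f$ and every $n$}. If each component of $T$ dominates $E$, its canonical sheaf is
\[
\omega_{H_n(T)}\otimes L_T\otimes L_E^{-1},
\]
where $L_T$ and $L_E$ are the determinants of the tautological bundles. In that case, for $n\ge2$, it is normal if and only if $df$ vanishes on no divisor.

The theorem applies to branched covers, to birational morphisms, and to the normalization of a singular curve on $E$. For example, $f(u,v)=(u,uv)$ gives a normal Gorenstein variety, and $f(u,v)=(u^2v,u^3v^2)$ gives a Gorenstein variety which is not normal. Trivial covers give, for every composition $n=n_1+\dots+n_r$, the normality and the Gorenstein property of the {\it union correspondence}
\[
\overline{\{(Z_1,\dots,Z_r,\;Z_1\sqcup\dots\sqcup Z_r)\}}\subseteq H_{n_1}\times\dots\times H_{n_r}\times H_n .
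\]

The union correspondence has an algebraic application. For $N\subseteq[n]$, let $J_N\subseteq\CC[x_1,y_1,\dots,x_n,y_n]$ be the ideal generated by the alternating polynomials in the variables indexed by $N$, and put $I_{ij}=(x_i-x_j,y_i-y_j)$. Haiman proved $J_{[n]}^b=\bigcap I_{ij}^b$. Theorem~\ref{t:product} states that for disjoint sets $N_1,\dots,N_r$, every product $J_{N_1}^{a_1}\cdots J_{N_r}^{a_r}J_{[n]}^b$ is the expected intersection of powers of the $I_{ij}$. Turner \cite[\S1.2]{Tur} conjectured such a formula for any chain of sets, and proved it for $n=3$. We obtain it for chains of two sets and all $n$. Theorem~\ref{t:towers} shows that it is false for chains of three sets, and that Theorem~\ref{t:main} does not extend to two composable morphisms.

Among the union correspondences, the composition $(1,\dots,1)$ gives $X_n$, and $(n-1,1)$ gives the nested Hilbert scheme $H_{n-1,n}$, which is smooth by work of Cheah \cite{Che} and Tikhomirov. These two cases, together with Haiman's nested isospectral scheme $X_{n-1,n}$, are the closest precedents we know. The singularities of some other nested Hilbert schemes are studied in \cite{RS,RT}. Ginzburg \cite{Gin} and Losev \cite{Los} gave new proofs that the normalization of $X_n$ is Gorenstein. Two other ways of strengthening Haiman's theorem are known to fail. Scala \cite{Sca} showed that $X_n$ is not log canonical for $n\ge9$. Ercan \cite{Erc} showed that its analog in dimension at least three is not Cohen--Macaulay for $n\ge6$, so the restriction on $\dim E$ in Theorem~\ref{t:main} is necessary.

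We use Haiman's theorem and do not reprove it. The proof of Theorem~\ref{t:main} combines two existing ideas. From Bridgeland, King and Reid \cite{BKR} we take the fiber product $W$ of two universal families and the estimate of its dimension. It makes $W$ Gorenstein, although $W$ usually has many unwanted components. From \cite[\S3.7]{Hai01} we take the perfect pairing on the Procesi bundle. We show that it makes the sign-isotypic summand of $\Ocal_W$ a line bundle on $X_n(f)$ alone. When $f$ is the identity, this recovers the resolution of the diagonal underlying \cite{BKR}. Theorem~\ref{t:product} also uses results of Boixeda Alvarez and Losev \cite{BL}.

Section~\ref{s:prelim} recalls Haiman's theorem in the form we need. Section~\ref{s:main} proves the main theorem, and Section~\ref{s:product} the product formula. Section~\ref{s:other} contains the application to the McKay correspondence, the counterexamples, and some open problems.

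\section{Hilbert schemes and clusters}\label{s:prelim}

\subsection{Preliminaries}

All schemes are quasiprojective over $\CC$, and points are closed points. Throughout, $T$ is a smooth scheme without isolated points. Its components may have different dimensions. A finite subscheme is {\it planar} if its tangent spaces have dimension at most two, and {\it curvilinear} if they have dimension at most one.

Let $H_n(T)\subseteq\Hilb^n(T)$ be the open subscheme of planar subschemes, $B$ its tautological bundle of rank $n$, and $L_T=\wedge^nB$. Let $X_n(T)$ be the reduced fiber product of $H_n(T)$ and $T^n$ over $T^n/S_n$, with projections
\[
\rho\colon X_n(T)\to H_n(T),\qquad \pi\colon X_n(T)\to T^n,
\]
and put $P_T=\rho_*\Ocal_{X_n(T)}$. The scheme-theoretic fiber $\hat Z=\rho^{-1}(Z)\subseteq T^n$ is the {\it cluster} of $Z$. We use the same notation for families.

We write $\epsilon$ for the sign character, a superscript $\epsilon$ for the sign-isotypic summand, and $\Theta=\sum_w\epsilon(w)w$. Sheaves pulled back from Hilbert schemes carry the trivial $S_n$ action, and we often omit the pullbacks from the notation.

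\subsection{Haiman's theorem}

Since $X_n(T)$ is reduced, it lies in the $n$-th fiber power of the universal family. This gives a map $B^{\otimes n}\to P_T$.

\begin{prop}\label{p:haiman}
\leavevmode
\begin{itemize}
\item[(1)] The scheme $H_n(T)$ is smooth, and reduced subschemes are dense in it.
\item[(2)] The planar subschemes of length $c$ supported at a given point of a $d$-dimensional component form an irreducible variety of dimension $(d-1)(c-1)$. The curvilinear ones are dense in it.
\item[(3)] The sheaf $P_T$ is locally free of rank $n!$. The map $B^{\otimes n}\to P_T$ identifies $L_T$ with $P_T^\epsilon$, and the pairing
\[
P_T\otimes P_T\to L_T,\qquad a\otimes b\mapsto\Theta(ab),
\]
is perfect.
\end{itemize}
\end{prop}

\begin{proof}
For $T=\CC^2$, (1) is due to Fogarty \cite{Fog} and (2) to Brian\c{c}on \cite{Bri}. Part (3) is \cite[Theorem 1]{Hai01} together with the proof of \cite[Proposition 3.7.4]{Hai01}. For $T=\CC$ we have $X_n(T)=\CC^n$, and (3) is the classical duality of the coinvariant algebra.

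In general we may work in analytic neighborhoods. Near $Z$, the Hilbert scheme is the product of the Hilbert schemes of the connected components of $Z$, and $X_n(T)$ is induced from the corresponding product, as in \cite[Lemma 3.3.1]{Hai01}. So we may assume that $Z$ is supported at one point of $T=\CC^d$, with $d>2$.

Choose a linear projection to $\CC^2$ which embeds $Z$. The subschemes which it embeds are the graphs of maps from subschemes of $\CC^2$ to $\CC^{d-2}$. They form the total space of $B^{\oplus(d-2)}$ over $H_n(\CC^2)$, and over this open set $X_n(T)$ is the pullback of $X_n(\CC^2)$. This proves (1) and (3). For (2), the maps must vanish at the point of support, giving dimension $(c-1)+(d-2)(c-1)$. Each such chart is irreducible and contains a general curvilinear subscheme.
\end{proof}

By (3) and duality for the finite flat map $\rho$, the scheme $X_n(T)$ is Gorenstein, and there is an $S_n$-equivariant isomorphism
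\begin{equation}\label{e:omegaT}
\omega_{X_n(T)}\cong\omega_{H_n(T)}\otimes L_T^{-1}\otimes\epsilon .
\end{equation}
For a surface $E$, the sheaf $\omega_{E^n}$ descends to $E^n/S_n$, and the Chow morphism is crepant (the local computation is in \cite[Proposition 3.6.3]{Hai01}). Hence, again equivariantly,
\begin{equation}\label{e:omegaE}
\omega_{X_n(E)}\otimes\pi^*\omega_{E^n}^{-1}\cong L_E^{-1}\otimes\epsilon .
\end{equation}

\section{The isospectral Hilbert scheme of a morphism}\label{s:main}

\subsection{The schemes $X_n(f)$ and $Y$}

Let $E$ be a smooth connected surface, and let $f\colon T\to E$ be constant on no component. Put $M=H_n(T)\times H_n(E)$. The {\it generic locus} consists of the pairs $(Z,f(Z))\in M$ with $Z$ reduced and $f$ injective on $Z$. It projects onto a dense open subset of $H_n(T)$.

\begin{defn}
The {\it isospectral Hilbert scheme of $f$} is the closure $X_n(f)\subseteq M$ of the generic locus, with its reduced structure. We call $f$ {\it admissible} if the components of $T$ not dominating $E$ are curves, and $f$ is generically injective on their union.
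\end{defn}

The projection $X_n(f)\to H_n(T)$ is projective and birational, because the Chow morphism of $E$ is projective. Now form the scheme-theoretic fiber product
\[
W=X_n(T)\times_{E^n}X_n(E).
\]
It carries a diagonal action of $S_n$ and a finite invariant morphism $q\colon W\to M$.

\begin{lem}\label{l:Y}
There is a closed subscheme $Y\subseteq M$ such that
\begin{equation}\label{e:sign}
(q_*\Ocal_W)^\epsilon=L_T\otimes\Ocal_Y .
\end{equation}
A morphism $U\to M$, given by families $Z$ and $Z'$, factors through $Y$ if and only if $f^n$ maps $\hat Z$ into $\hat Z'$ scheme-theoretically. In that case $f$ maps $Z$ into $Z'$.
\end{lem}

\begin{proof}
Since $X_n(E)$ is closed in $H_n(E)\times E^n$, the scheme $W$ is closed in $X_n(T)\times H_n(E)=\Spec_MP_T$. Let $\Kcal\subseteq P_T$ be its ideal, which is $S_n$-stable. As $P_T^\epsilon=L_T$ is a line bundle, $\Kcal^\epsilon=\mathcal I L_T$ for a unique ideal $\mathcal I\subseteq\Ocal_M$. Take $Y=V(\mathcal I)$.

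Given $U\to M$, let $\Kcal_U$ be the image of $\Kcal$ in the pullback of $P_T$. The morphism factors through $Y$ exactly when $\Kcal_U^\epsilon=0$, and $\hat Z$ maps into $\hat Z'$ exactly when $\Kcal_U=0$. These conditions are equivalent. Indeed, if $\Kcal_U^\epsilon=0$ and $a$ is a section of $\Kcal_U$, then $\Theta(ab)=0$ for all $b$. The pairing remains perfect after base change, so $a=0$.

The map $B\to P_T$ given by evaluation at the first point $t_1$ is injective after any base change, because $\Theta(b_1(t_1)\cdots b_n(t_n))$ represents $b_1\wedge\dots\wedge b_n$. Suppose that $\hat Z$ maps into $\hat Z'\subseteq(Z')^n$, and let $h$ be a function vanishing on $Z'$. Then $h(f(t_1))$ vanishes on $\hat Z$, so $h\circ f$ vanishes on $Z$.
\end{proof}

\begin{lem}\label{l:charts}
\leavevmode
\begin{itemize}
\item[(1)] Over the open set of $Z\in H_n(T)$ for which $f|_Z$ is a closed embedding, $Y$ is the graph of the morphism $Z\mapsto f(Z)$. There it is smooth and equal to $X_n(f)$.
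\item[(2)] Over the open set of reduced $Z$, the morphism $q$ makes $W$ an $S_n$-torsor over $Y$.
\end{itemize}
\end{lem}

\begin{proof}
(1) On this part of $Y$ we have an inclusion $f(Z)\subseteq Z'$ of flat families of degree $n$, which must be an equality. So $Y$ is a closed subscheme of the graph. It contains the generic locus, where clusters are reduced orbits. The graph is smooth and the generic locus is dense in it, so $Y$ is the whole graph.

(2) Here $\rho$ is an $S_n$-torsor, so the stable ideal $\Kcal$ descends to $M$. Thus $\Kcal=\mathcal IP_T$ and $W=Y\times_{H_n(T)}X_n(T)$.
\end{proof}

\subsection{Dimension estimates}

Assume that $f$ is admissible. Choose a finite set $\Sigma\subset E$ with two properties. First, it contains the images of the zeros of $df$. This is possible because $f$ is constant on each irreducible component of that zero locus. Second, each fiber over a point outside $\Sigma$ has codimension at least two in the dominant components of $T$, and contains at most one point of the other components. If $f$ is \'etale we take $\Sigma=\emptyset$.

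Let $Q\subseteq M$ be the set of pairs $(Z,Z')$ such that $f$ carries the cycle of $Z$ to the cycle of $Z'$. It contains $q(W)$, and hence $Y$. Let $D\subseteq Q$ be closed and irreducible, with general point $(Z,Z')$. We attach the following data to $D$.
\begin{itemize}
\item The support of $Z$ is $t_1,\dots,t_s$, with lengths $c_j$, and $d_j=\dim_{t_j}T$. Thus $\delta=\sum c_jd_j$ is the dimension of $H_n(T)$ at $Z$.
\item For $e$ in the support of $Z'$, the number of $t_j$ over $e$ is $k_e$.
\item The tuples $(t_1,\dots,t_s)$ arising from $D$ sweep out a set of codimension $\kappa$ in $T^s$. We put $\gamma=\kappa-\sum_e(k_e-1)$.
\item The pairs with the same cycles as $(Z,Z')$ form an irreducible variety $\Pi$, in which $D\cap\Pi$ has codimension $\lambda$.
\end{itemize}

\begin{lem}\label{l:dim}
We have $\delta-\dim D=\lambda+\gamma$, and
\begin{equation}\label{e:gamma}
\gamma\ \ge\ \sum_{e\notin\Sigma}(k_e-1)+\sum_{e\in\Sigma}1,
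\end{equation}
with sums over the support of $Z'$. In particular $\gamma\ge0$, and $\gamma=0$ forces $\kappa=0$. The inequality is strict if the zero locus of $df$ has codimension at least two and contains some $t_j$.
\end{lem}

\begin{proof}
Let $u$ be the number of points in the support of $Z'$, so that $s-u=\sum(k_e-1)$. By Proposition~\ref{p:haiman}(2),
\[
\dim\Pi=\sum_j(d_j-1)(c_j-1)+(n-u)=\delta-\sum_jd_j+(s-u).
\]
Since $\dim D=(\sum d_j-\kappa)+(\dim\Pi-\lambda)$, the equality follows.

We bound $\kappa$ by treating the points over each $e$ separately. If $e\notin\Sigma$, choose one of them first, taking the one on a non-dominant component if there is one. Each of the others then lies in a set of codimension at least two. This contributes at least $2(k_e-1)$ to $\kappa$. If $e\in\Sigma$, each of the $k_e$ points lies in the fixed set $f^{-1}(\Sigma)$, which contributes at least $k_e$. Under the last hypothesis of the lemma, one such contribution is at least $k_e+1$. Subtracting $k_e-1$ for each $e$ gives the assertions.
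\end{proof}

\subsection{Main theorem}\label{ss:main}

\begin{thm}\label{t:main}
Let $f\colon T\to E$ be a morphism from a smooth scheme to a smooth surface, constant on no component of $T$.
\begin{itemize}
\item[(1)] The scheme $X_n(f)$ is Cohen--Macaulay and Gorenstein.
\item[(2)] If $f$ is admissible, then $X_n(f)$ represents the functor of pairs $(Z,Z')$ such that $f^n$ maps $\hat Z$ into $\hat Z'$, and
\[
\omega_{X_n(f)}\cong\omega_{H_n(T)}\otimes L_T\otimes L_E^{-1}.
\]
\item[(3)] If every component of $T$ dominates $E$ and $n\ge2$, then $X_n(f)$ is normal if and only if $df$ vanishes on no divisor of $T$.
\end{itemize}
\end{thm}

We prove (1) and (2) here, and (3) in \S\ref{ss:normal}.

\begin{proof}[Proof of {\rm(1)} and {\rm(2)}]
First let $f$ be admissible, and work over a component of $H_n(T)$ of dimension $\delta$. The scheme $X_n(T)\times X_n(E)$ is Gorenstein of dimension $\delta+2n$. Inside it, $W$ is the preimage of the diagonal of $E^n$, so it is locally defined by $2n$ equations. Lemma~\ref{l:dim} gives $\dim W\le\delta$. The equations therefore form a regular sequence, and $W$ is Gorenstein of pure dimension $\delta$.

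It follows that $q_*\Ocal_W$ is a Cohen--Macaulay $\Ocal_M$-module of pure dimension $\delta$, and so is its direct summand \eqref{e:sign}. Thus $Y$ is Cohen--Macaulay of pure dimension $\delta$.

Let $D$ be an irreducible component of $Y$. Lemma~\ref{l:dim} gives $\lambda=\gamma=\kappa=0$. At a general point of $D$, then, $Z$ is a union of general curvilinear subschemes at general points of $T$. Such a $Z$ is embedded by $f$, since $df$ is generically nonzero. By Lemma~\ref{l:charts}(1), $Y$ is generically smooth along $D$ and the generic locus is dense in $D$. Being Cohen--Macaulay, $Y$ is reduced. Hence $Y=X_n(f)$, and Lemma~\ref{l:Y} identifies the functor.

By adjunction, \eqref{e:omegaT} and \eqref{e:omegaE}, there is an equivariant isomorphism
\[
\omega_W\cong q^*\Lambda,\qquad \Lambda=\omega_{H_n(T)}\otimes L_T^{-1}\otimes L_E^{-1},
\]
in which the two sign characters have cancelled. Duality for the finite morphism $q$ gives
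\[
\mathcal Ext^{2n}_M(q_*\Ocal_W,\omega_M)\cong q_*\Ocal_W\otimes\Lambda .
\]
Taking sign-isotypic summands yields $\omega_Y\otimes L_T^{-1}\cong\Ocal_Y\otimes L_T\otimes\Lambda$. This is the formula in (2). It shows that $\omega_Y$ is invertible, so $Y$ is Gorenstein.

For general $f$, write $T=T_a\sqcup T_b$, where $T_a$ is the union of the dominant components. Let $C$ be the normalization of the reduced curve $\overline{f(T_b)}$. Then $f$ factors through an admissible morphism $f'\colon T'=T_a\sqcup C\to E$. Define
\[
g\colon H_n(T)\to H_n(T')
\]
by keeping $Z\cap T_a$ and replacing $Z\cap T_b$ by the image of its cycle on $C$.

On a fiber of $g$, the support of $Z\cap T_b$ stays in a fixed divisor of $T_b$. By Proposition~\ref{p:haiman}(2), a point of this support of length $c$, on a component of dimension $d$, contributes at most
\[
(d-1)+(d-1)(c-1)=(d-1)c
\]
to the dimension of the fiber. These numbers add up to the difference between the dimensions of source and target. Both are smooth, so $g$ is flat with local complete intersection fibers.

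Consequently $X_n(f')\times_{H_n(T')}H_n(T)$ is Gorenstein. By flatness, its associated points lie over the generic points of $X_n(f')$, and there it projects isomorphically to $H_n(T)$. It is therefore reduced and equal to $X_n(f)$.
\end{proof}

\subsection{Normality}\label{ss:normal}

Assume that every component of $T$ dominates $E$, so that $X_n(f)=Y$.

\begin{lem}\label{l:divisors}
Suppose that $df$ vanishes on no divisor. Let $D\subset Y$ be a prime divisor at whose general point $f|_Z$ is not an embedding. Then $\lambda=0$, $\gamma=1$, the scheme $Z$ is reduced, and $df$ is nonzero at each of its points.
\end{lem}

\begin{proof}
We have $\lambda+\gamma=1$. Suppose that $\gamma=0$. Then the $t_j$ are general, so $f$ is a submersion at each of them and their images are distinct. Hence for some $j$, the map $df$ is not injective on the tangent space $\tau$ of $Z$ at $t_j$. Let $Z_j$ be the component of $Z$ at $t_j$. There are two cases.

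If $df(\tau)\ne0$, then $\dim\tau=2$. So $Z_j$ is not curvilinear, which is a proper closed condition. Given $Z_j$, Lemma~\ref{l:Y} requires $Z'$ to contain a prescribed tangent vector, which is a further proper closed condition. Thus $\lambda\ge2$.

If $df(\tau)=0$, then $\tau$ lies in a fixed subspace of codimension two. For each value of $\dim\tau$, the map $Z_j\mapsto\tau$ to the Grassmannian is equivariant under linear changes of local coordinates, so its fibers all have the same dimension. Again $\lambda\ge2$.

Both cases are impossible, so $\gamma=1$ and $\lambda=0$. If $df$ vanished at some $t_j$, then $f(t_j)\in\Sigma$ and the strict form of \eqref{e:gamma} would give $\gamma\ge2$. Finally, $\lambda=0$ means that $(Z,Z')$ is a general point of $\Pi$. If some $c_j\ge2$, the general tangent line of $Z$ at $t_j$ would have a nonzero image different from the tangent line of $Z'$. This contradicts Lemma~\ref{l:Y}.
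\end{proof}

\begin{lem}\label{l:jacobian}
Let $(Z,Z')\in Q$, with $Z$ reduced and $Z'$ curvilinear. At each point $e$ of $Z'$ choose analytic coordinates $x,y$ in which $Z'=V(y,x^{k_e})$. Then $(Z,Z')\in Y$. It is a smooth point of $Y$ if and only if, for every $e$, the form $f^*dy$ vanishes at no more than one point of $Z$ over $e$.
\end{lem}

\begin{proof}
By Lemma~\ref{l:charts}(2), the pair lies in $Y$, and we may test smoothness on $W$. The question factors over the points $e$, so fix one and put $k=k_e$. Subschemes near $V(y,x^k)$ have ideals
\[
\Bigl(\prod_{i=1}^k(x-x_i),\ y-\sum_{j<k}a_jx^j\Bigr),
\]
and the $x_i$ and $a_j$ are coordinates on $X_k(E)$. Thus $W$ is the complete intersection in $T^k\times\CC^k$ defined locally by
\[
y(f(t_i))=\sum_{j<k}a_j\,x(f(t_i))^j,\qquad 1\le i\le k.
\]
At our point all $a_j$ and all $x(f(t_i))$ vanish, so the differentials of these equations are $(f^*dy)_{t_i}-da_0$. They are dependent exactly when two of the $(f^*dy)_{t_i}$ are zero.
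\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}{\rm(3)}]
Since $Y$ is Cohen--Macaulay, it is normal if and only if it is smooth at a general point of each prime divisor $D$.

Suppose that $df$ vanishes on no divisor. By Lemma~\ref{l:charts}(1) we need only consider the divisors in Lemma~\ref{l:divisors}. For these, $Z$ is reduced, $df$ is nonzero on its support, and $Z'$ is curvilinear with general tangent lines. If $k_e\ge2$, the tangent line $\ker dy$ at $e$ therefore contains none of the nonzero images of the $df_{t_i}$. Lemma~\ref{l:jacobian} shows that $Y$ is smooth at this point.

Conversely, suppose that $df$ vanishes on a prime divisor $C\subset T$. Then $f(C)$ is a point $e$. Let $Z$ consist of two distinct points of $C$ and $n-2$ general points of $T$. Let $Z'$ consist of any length two subscheme at $e$ and the images of the other points. Such pairs form a set with $\kappa=2$, $\gamma=1$ and $\lambda=0$, which is a divisor in $Y$. By Lemma~\ref{l:jacobian}, $Y$ is singular along it.
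\end{proof}

\section{Products of diagonal ideals}\label{s:product}

\subsection{The union correspondence}

Now let $E=\CC^2$. We write $H_n$, $X_n$, $P_n$ and $\Ocal(1)$ for $H_n(E)$, $X_n(E)$, $P_E$ and $L_E$, and put $V=E^n=\Spec R$. Let $V^\circ\subseteq V$ be the set of tuples with at least $n-1$ distinct entries. For $N\subseteq[n]$, let $A_N$ be the space of alternating polynomials in the variables indexed by $N$, so that $J_N=RA_N$. By \cite[\S3.4]{Hai01}, $X_n$ is the blowup of $J_{[n]}$. The ideal $J_{[n]}\Ocal_{X_n}$ is the pullback of $\Ocal(1)$, with $S_n$ action twisted by $\epsilon$.

Fix a partition $[n]=N_1\sqcup\dots\sqcup N_r$, and put $n_k=|N_k|$ and $\alpha=(n_1,\dots,n_r)$. Set
\[
H_\alpha=\prod_kH_{n_k},\qquad \tilde H_\alpha=\prod_kX_{n_k},\qquad P_\alpha=P_{n_1}\boxtimes\dots\boxtimes P_{n_r}.
\]
If $f$ is the trivial $r$-sheeted cover of $E$, then $H_\alpha$ is a component of $H_n(T)$. The part of $X_n(f)$ over it is the union correspondence $X_\alpha\subseteq H_\alpha\times H_n$. For $a=(a_1,\dots,a_r)$, write $\Ocal(a;b)$ for the product of the $\Ocal(a_k)$ on the $H_{n_k}$ and $\Ocal(b)$ on $H_n$.

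For a partition $\mu$, let $Z_\mu$ be the monomial subscheme and $\Delta_\mu$ the Garsia--Haiman determinant, as in \cite[\S2.2]{Hai01}.

\begin{cor}\label{c:union}
The variety $X_\alpha$ is normal, Cohen--Macaulay and Gorenstein, with canonical sheaf $\Ocal(1,\dots,1;-1)$. The locus where $Z'$ has at most $n-2$ points of support has codimension at least two.

The point $(Z_{\mu^1},\dots,Z_{\mu^r},Z_\nu)$ lies on $X_\alpha$ if and only if $\Delta_{\mu^1}\cdots\Delta_{\mu^r}$, with the $k$-th factor written in the variables indexed by $N_k$, is a linear combination of derivatives of $\Delta_\nu$.
\end{cor}

\begin{proof}
The first sentence is Theorem~\ref{t:main}, since the $\omega_{H_{n_k}}$ are trivial.

Consider a general point of a prime divisor. If $f|_Z$ is an embedding, then $X_\alpha$ is locally $H_\alpha$, in which subschemes with $s$ points of support form a set of dimension $n+s$. So $s\ge n-1$. Otherwise $Z$ is reduced and $\sum(k_e-1)\le1$, by Lemma~\ref{l:divisors} and \eqref{e:gamma}. In both cases $Z'$ has at least $n-1$ points of support.

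By \cite[Proposition 3.7.3]{Hai01}, the ideal of $\hat Z_\mu$ is the annihilator of $\Delta_\mu$ under differentiation. By Theorem~\ref{t:main}(2), the given point lies on $X_\alpha$ exactly when the annihilator of $\Delta_\nu$ annihilates $\prod\Delta_{\mu^k}$. This is equivalent to the stated condition.
\end{proof}

Over $H_\alpha$, the scheme $W$ is induced from $\tilde H_\alpha\times_VX_n$, with its action of $G=\prod S_{N_k}$. The latter is cut out of $\tilde H_\alpha\times X_n$ by the regular sequence of $2n$ differences of coordinates. Push the Koszul complex forward to $H_\alpha\times H_n$, take its sign-isotypic summand under $G$, and apply \eqref{e:sign}. We obtain a finite resolution $K_\bullet\to\Ocal_{X_\alpha}$ with terms
\begin{equation}\label{e:koszul}
K_j=\bigl((P_\alpha\boxtimes P_n)\otimes\wedge^j\CC^{2n}\bigr)^\epsilon\otimes\Ocal(-1,\dots,-1;0).
\end{equation}

\subsection{Cohomology of Procesi bundles}

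\begin{prop}\label{p:BL}
Put $P=P_n$.
\begin{itemize}
\item[(1)] $H^i(H_n,P\otimes P(c))=0$ for $i>0$ and $c\ge-1$.
\item[(2)] The map $R\otimes H^0(P(c))\to H^0(P\otimes P(c))$, induced by $R\to H^0(P)$, is surjective for $c\ge0$.
\end{itemize}
\end{prop}

\begin{proof}
We have $P(-1)\cong P^*$. So (1) for $c=-1$ is part of the McKay correspondence \cite{BKR,Hai02}, and for $c\ge0$ it is proved in \cite[\S3]{BL}. For $c=0$, (2) says that $R\otimes R\to H^0(P\otimes P)$ is onto. This is proved in \cite[\S7]{BL}, in answer to a conjecture of Carlsson and Mellit.

For $c>0$, use \eqref{e:koszul} with $r=1$, where $X_\alpha$ is the diagonal. Tensor it with $P(c)$ on the first factor and push forward to the second. By (1) the terms have no higher direct images. We get a finite resolution $F_\bullet\to P(c)$ by direct summands of direct sums of copies of $P$. Using (1) again, $H^0(P\otimes F_0)\to H^0(P\otimes P(c))$ is onto. By the case $c=0$, so is $R\otimes H^0(F_0)\to H^0(P\otimes F_0)$. Their composite factors through $R\otimes H^0(P(c))$.
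\end{proof}

\subsection{The product formula}

\begin{thm}\label{t:product}
Let $[n]=N_1\sqcup\dots\sqcup N_r$, and let $a_1,\dots,a_r,b\ge0$. Put $d_{ij}=a_k+b$ if $i,j\in N_k$, and $d_{ij}=b$ if $i$ and $j$ lie in different blocks. Then
\[
J_{N_1}^{a_1}\cdots J_{N_r}^{a_r}J_{[n]}^b=\bigcap_{i<j}I_{ij}^{d_{ij}} .
\]
In particular, the multi-Rees algebra of $J_{N_1},\dots,J_{N_r},J_{[n]}$ is normal.
\end{thm}

\begin{proof}
Denote the product by $\bfr(a,b)$. It is contained in the intersection, and the two ideals agree on $V^\circ$.

The scheme $\tilde X=X_\alpha\times_{H_\alpha}\tilde H_\alpha$ is finite and flat over $X_\alpha$. It is therefore Cohen--Macaulay, and integral because it is generically isomorphic to $V$. It is closed in $\tilde H_\alpha\times_VX_n$, so it is proper over $V$. The ideal $\bfr(a,b)\Ocal_{\tilde X}$ is the pullback of $\Ocal(a;b)$. Put
\[
\Gamma(a,b)=H^0(\tilde X,\bfr(a,b)\Ocal_{\tilde X})=H^0(X_\alpha,P_\alpha\otimes\Ocal(a;b)),
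\]
an ideal of $R$. By Corollary~\ref{c:union}, the part of $\tilde X$ over $V\setminus V^\circ$ has codimension at least two, so sections extend across it. Hence $\Gamma(a,b)$ contains the intersection in the theorem. It remains to prove $\Gamma(a,b)\subseteq\bfr(a,b)$, which we do by induction on $\sum a_k$.

The ideal $\Gamma(0,b)$ lies in the integral closure of $J_{[n]}^b$. This equals $J_{[n]}^b$ by \cite[Proposition 3.8.4]{Hai01}.

Now suppose $a_k\ge1$. Each $K_j\otimes P_\alpha\otimes\Ocal(a;b)$ is a direct summand of a sum of copies of the external product of $P_n(b)$ and the bundles $P_{n_i}\otimes P_{n_i}(a_i-1)$. None of these has higher cohomology, by Proposition~\ref{p:BL}(1) and the fact that $\Ocal$ is a summand of $P_n$. Therefore
\[
H^0(K_0\otimes P_\alpha\otimes\Ocal(a;b))\to\Gamma(a,b)
\]
is surjective. Write $P_\alpha=P_{n_k}\otimes P'$, where $P'$ is the product of the other factors. By Proposition~\ref{p:BL}(2) with $c=a_k-1$ and the K\"unneth formula, the source of this map is generated over $R$ by $H^0(K_0\otimes P'\otimes\Ocal(a;b))$. So $\Gamma(a,b)$ is generated by sections of $P'\otimes\Ocal(a;b)$. As polynomials, these transform under $S_{N_k}$ by the character $\epsilon^{a_k+b}$.

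Let $p$ be such a generator, and let $a'$ be $a$ with $a_k$ decreased by one. By induction, $p\in\Gamma(a',b)\subseteq\bfr(a',b)$. Write $p=\sum g_ih_i$, with $g_i\in R$ and
\[
h_i\in A_{N_1}^{a_1'}\cdots A_{N_r}^{a_r'}A_{[n]}^b .
\]
Each $h_i$ transforms under $S_{N_k}$ by $\epsilon^{a_k+b-1}$. Projecting onto the $\epsilon^{a_k+b}$-isotypic component, we may thus assume that each $g_i$ is alternating under $S_{N_k}$. Then $g_i\in J_{N_k}$, and $p\in\bfr(a,b)$.

The last assertion follows because intersections of powers of the $I_{ij}$ are integrally closed.
\end{proof}

\section{Applications, counterexamples, and problems}\label{s:other}

\subsection{The McKay correspondence}

For a smooth surface $T$, the functor
\[
\Psi_T=R\pi_*\rho^*\colon D^b(H_n(T))\to D^b_{S_n}(T^n)
\]
is an equivalence, by \cite{BKR} and Haiman's theorem.

\begin{cor}
Let $f\colon T\to E$ be a generically finite morphism of smooth surfaces, and let $p_1,p_2$ be the projections of $X_n(f)$ to $H_n(T)$ and $H_n(E)$. Then
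\[
\Psi_T^{-1}\circ L(f^n)^*\circ\Psi_E\cong Rp_{1*}\circ Lp_2^* .
\]
\end{cor}

\begin{proof}
The inverse of $\Psi_T$ is its right adjoint. By \eqref{e:omegaE}, applied to $T$, this is
\[
\mathcal G\mapsto(\rho_*L\pi^*\mathcal G)^\epsilon\otimes L_T^{-1}.
\]
The fiber product $W$ is Tor-independent, since its equations form a regular sequence. By base change, the composite functor has kernel $(q_*\Ocal_W)^\epsilon\otimes L_T^{-1}=\Ocal_{X_n(f)}$.
\end{proof}

\subsection{Towers}

Neither Theorem~\ref{t:main} nor Theorem~\ref{t:product} survives the addition of one more level.

\begin{thm}\label{t:towers}
\leavevmode
\begin{itemize}
\item[(1)] There are a smooth curve $T$, a finite morphism $f\colon T\to\CC^2$ and a dominant morphism $g\colon\CC^2\to\CC^2$ such that the closure of the generic triples $(Z,f(Z),gf(Z))$ in $H_2(T)\times H_2\times H_2$ is not Cohen--Macaulay.
\item[(2)] For $(l,m,n)=(1372,1792,2304)$, the blowup of $V$ along $\af=J_{[l]}J_{[m]}J_{[n]}$ is not normal. Hence some power of $\af$ is not integrally closed, and is not an intersection of powers of the $I_{ij}$.
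\end{itemize}
\end{thm}

\begin{proof}[Proof of {\rm(1)}]
Let $T$ be two affine lines, with coordinates $s$ and $t$. Put
\[
f(s)=(s^2,s^3),\qquad f(t)=(t^3,t^2),\qquad g(x,y)=(x^2y,xy^2).
\]
Since $X_2$ is the blowup of the diagonal, the closure over the component $\CC\times\CC$ of $H_2(T)$ is the blowup of the ideal
\[
(s^2-t^3,s^3-t^2)(s^7-t^8,s^8-t^7).
\]
Near the origin this ideal is $(s^2,t^2)(s^7,t^7)$. With $z=t/s$, one chart of the blowup of the latter has coordinate ring $\CC[s,sz,z^2,z^7]$. The element $z^5$ is not in this ring, but its product with each of the four generators is. So the ring has depth one at the origin, whereas its dimension is two.
\end{proof}

For (2) we need a large family of nested subschemes. We separate the ideals by powers of the maximal ideal, as in \cite{RT,GGGL}. The use of a divisor of punctual subschemes to detect non-normality also occurs in \cite{Erc}.

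\begin{proof}[Proof of {\rm(2)}]
Let $\mf=(x,y)$. We use Iarrobino's dimension formula \cite{Iar}. Let $d=h_{d-1}\ge h_d\ge h_{d+1}\ge\cdots$ be a sequence of integers which is eventually zero. Then the $\mf$-primary ideals with local Hilbert function $(1,2,\dots,d,h_d,h_{d+1},\dots)$ form a nonempty family of dimension
\[
\text{colength}-\sum_{j\ge d}\binom{h_{j-1}-h_j+1}{2}.
\]
Take $d=se$, and let the Hilbert function fall to zero in $s$ steps of size $e$. The ideals then lie between $\mf^{d+s-1}$ and $\mf^d$. Three choices are as follows.
\[
\begin{array}{c|c|c|c}
(s,e)&\text{colength}&\text{dimension}&\text{position}\\ \hline
(7,7)&1372&1176&\mf^{55}\subseteq I\subseteq\mf^{49}\\
(8,7)&1792&1568&\mf^{63}\subseteq I\subseteq\mf^{56}\\
(8,8)&2304&2016&\mf^{71}\subseteq I\subseteq\mf^{64}
\end{array}
\]
Any three ideals chosen from the three families are nested. So the triples $Z_l\subset Z_m\subset Z_n$ form a set of dimension at least $4760>2n$.

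Consider the union correspondences $U_n=X_{(m,1,\dots,1)}$ and $U_m=X_{(l,1,\dots,1)}$, of dimensions $2n$ and $2m$. The nested Hilbert scheme of pairs is irreducible \cite{GRS}. Hence $U_n$ maps onto the set of all pairs $Z_m\subset Z_n$, and $U_m$ onto the set of all pairs $Z_l\subset Z_m$. Put
\[
\Xcal=X_l\times_{H_l}U_m\times_{H_m}U_n\subseteq V\times H_l\times H_m\times H_n .
\]
It maps onto the set of nested triples, so $\dim\Xcal>2n$. The blowup $X$ of $\af$ is the closure in $\Xcal$ of the locus of distinct points, and has dimension $2n$.

Over $V^\circ$, the sets $\Xcal$ and $X$ coincide. Indeed, there $Z_n$ is curvilinear, so its subschemes are determined by their cycles. Thus $\Xcal\to X_n$ is injective over $V^\circ$, while $X\to X_n$ is surjective.

Each projection $X_\alpha\to H_\alpha$ has connected fibers, by Zariski's main theorem. Applying this twice, we see that $\Xcal$ is proper with connected fibers over $X_l\times E^{n-l}$. So $\Xcal$ is connected, and $X$ meets the union $\Xcal'$ of the other components.

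By Corollary~\ref{c:union}, $X_l\times U_m\times U_n$ is normal, so its completed local rings are domains. In it, $\Xcal$ is locally defined by $2l+2m$ equations. Grothendieck's connectedness theorem \cite[Exp.~XIII, 2.1]{SGA2} says that a locus defined by $c$ equations in a complete local domain of dimension $N$ cannot be disconnected by removing a closed set of dimension less than $N-c-1$. Therefore $X\cap\Xcal'$ contains a prime divisor $D$ of $X$. It lies over $V\setminus V^\circ$.

Partition $[n]$ into blocks according to which points coincide at a general point of $D$. Let $G_D$ be the group of permutations preserving each block and the sets $[l]$ and $[m]$. It acts faithfully on $X$ and fixes $D$ pointwise. Suppose that $X$ is normal. Then $X$ is smooth at a general point of $D$, and $G_D$ acts faithfully on the normal line there, so it is cyclic. Being a product of symmetric groups, it has order at most two. Each block is divided by $[l]$ and $[m]$ into three parts, so it has at most four elements.

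For $c=2,3,4$, the chains of subschemes of a variable length $c$ scheme, supported at a fixed point, form sets of dimension at most $1,2,4$, respectively. To see this, note that a curvilinear scheme moves in $c-1$ parameters and has only finitely many subschemes. The only other scheme of length three is $V(\mf^2)$, whose chains of subschemes depend on one parameter. The other schemes of length four form a projective plane, and their chains of proper subschemes depend on at most two more parameters, by the case $c=3$.

Allowing two parameters for the position of each block, we find that a block of size two contributes at least $1$ to the codimension of $D$, and a block of size three or four at least $2$. Since $D$ lies over $V\setminus V^\circ$, it has codimension at least two. This is a contradiction.
\end{proof}

\subsection{Open problems}

Our results leave the following questions unanswered.

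\begin{prob}
Is the blowup in Theorem~\ref{t:towers}{\rm(2)} Cohen--Macaulay?
\end{prob}

\begin{prob}
Given two set partitions of $[n]$, neither refining the other, is the blowup of the product of the ideals $J_N$ of all their blocks Cohen--Macaulay?
\end{prob}

\begin{prob}
Determine when $X_n(f)$ is normal if some component of $T$ maps to a curve.
\end{prob}

\end{document}
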